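# On exponential sums with cubes of Hecke series at the central point

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $T^\varepsilon\le K\le T^{1/2-\varepsilon}$, Ivić transformed the sum
$$\sum_{K<\kappa_j\le K'\le 2K}\alpha_jH_j^3(\tfrac12)\cos\Big(\kappa_j\log\frac{4eT}{\kappa_j}\Big)$$
into an additive divisor sum, with an error $O(K^{3/2+\varepsilon})$. We prove an explicit formula of this kind for every $K\ge T^\varepsilon$, with an error $O(K^{1+\varepsilon})$. It yields a power saving over the trivial bound for $T^{1/3+\varepsilon}\le K\le T^A$. It also yields the conjectured bound $K^{3/2+\varepsilon}$ for $T^{7/9}\le K\ll T$, and for $T^{1/2}\le K\ll T$ on the Lindelöf hypothesis. For $K\le T^{1/2}$ we show that the conjecture is equivalent to $E_2(T)\ll T^{1/2+\varepsilon}$. The stronger conjecture on unit intervals, from which it was derived, is false.

## 1. Introduction

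This paper concerns the transformation and the size of
$$S(K):=\sum_{K<\kappa_j\le K'}\alpha_jH_j^3(\tfrac12)\cos\varphi(\kappa_j),\qquad \varphi(r):=r\log\frac{4eT}{r},\tag{1.1}$$
where $K$ is large and, for a fixed $\delta>0$,
$$T\ge1,\qquad T^\delta\le K<K'\le2K.\tag{1.2}$$
The small constant $\varepsilon>0$ may change from line to line, and implied constants may depend on $\varepsilon$ and $\delta$. A quantity is *negligible* if it is $O(K^{-A})$ for every fixed $A$.

Our spectral notation follows Motohashi [18]. The Hecke–Maass cusp forms $\psi_j$ for $PSL(2,\mathbb Z)$ are orthonormal, with Laplace eigenvalues $\frac14+\kappa_j^2$, Hecke eigenvalues $t_j(n)$ and first Fourier coefficients $\rho_j(1)$. We write $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$ and $H_j(s)=\sum t_j(n)n^{-s}$.

Katok and Sarnak [15] showed that $H_j(\frac12)\ge0$. Ivić [9] proved that, for a cubic polynomial $P_3$,
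$$\sum_{\kappa_j\le r}\alpha_jH_j^3(\tfrac12)=r^2P_3(\log r)+O(r^{5/4+\varepsilon}).\tag{1.3}$$
Qi [19] has since obtained
$$\nu(r):=\sum_{\kappa_j\le r}\alpha_jH_j^3(\tfrac12)+\frac2\pi\int_0^r\frac{|\zeta(\frac12+iv)|^6}{|\zeta(1+2iv)|^2}\,dv=r^2P_3(\log r)+O(r^{1+\varepsilon}).\tag{1.4}$$
This contains the short interval bound $\nu(r+1)-\nu(r)\ll r^{1+\varepsilon}$, which goes back to [7]. The trivial estimate for (1.1) is $S(K)\ll K^2\log^3K$.

Ivić [8], [10] conjectured that, for $T^\delta\ll K\ll T^{1+\delta}$ with $0<\delta<1$,
$$U(K):=\sum_{K-1\le\kappa_j\le K+1}\alpha_jH_j^3(\tfrac12)e^{i\varphi(\kappa_j)}\ll K^{1/2+\varepsilon},\tag{1.5}$$
and hence that
$$S(K)\ll K^{3/2+\varepsilon}.\tag{1.6}$$
The main theorem of [10] states that, for $T^\varepsilon\le K\le T^{1/2-\varepsilon}$,
$$S(K)=T\,\Re\sum_{f\le3K}f^{1/2}\sum_{m\asymp Tf/K}m^{-3/2}d(m)d(m+f)e^{iTf/m}(c_0+\cdots)+O(K^{3/2+\varepsilon}).\tag{1.7}$$
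Here the dots stand for finitely many terms of lower order, and the factor $T$ is as in [10, (5.24)]. The error term in (1.7) is as large as the conjectured bound, and no non-trivial estimate for $S(K)$ was deduced from it.

## 2. Statement of results

Fix a smooth real even function $\eta$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $L=|\log(4T/K)|$ and
$$\chi(\xi)=\begin{cases}\eta(|\xi|-L)&(L\ge3),\\ \eta(\xi/4)-\eta(K^{1/2}\xi)&(L<3).\end{cases}$$
Further let
$$V(y)=\frac1{2\pi i}\int_{(2)}y^{-s}e^{s^2}\frac{ds}s,\qquad p(r)=\frac{d}{dr}\big(r^2P_3(\log r)\big).$$
Note that $y^\ell V^{(\ell)}(y)\ll_{\ell,A}(1+y)^{-A}$.

**THEOREM 1.** *If (1.2) holds, then*
$$S(K)=D(K)+R(K)+O(K^{1+\varepsilon}),\tag{2.1}$$
*where, with $\xi>0$ defined by $\cosh\xi=1+2m/f$,*
$$D(K)=\frac8{\pi^{3/2}}\sum_{f,m\ge1}\frac{d(m)d(m+f)\chi(\xi)}{f^{1/2}(m(m+f))^{1/4}}\int_K^{K'}\rho^{1/2}V\Big(\frac{2\pi f}\rho\Big)\cos\varphi(\rho)\cos\Big(\rho\xi+\frac\pi4\Big)d\rho\tag{2.2}$$
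*and*
$$R(K)=\int_K^{K'}\Big(p(r)-\frac2\pi\,\frac{|\zeta(\frac12+ir)|^6}{|\zeta(1+2ir)|^2}\Big)\cos\varphi(r)\,dr.$$

The first and second derivative tests, together with Heath-Brown's bound [6] for the sixth moment, give
$$R(K)\ll K^{5/4+\varepsilon}\quad(L\ge3),\qquad R(K)\ll K^{3/2+\varepsilon}\quad(L<3).\tag{2.3}$$
Thus $S(K)=D(K)+O(K^{5/4+\varepsilon})$ throughout the range of (1.7). The work of de Faveri and Pandey [5] lowers $5/4$ to $37/30$, and the Lindelöf hypothesis lowers it to $1$.

In that range the integral in (2.2) has the saddle point $4Te^{-\xi}=Tf/m+O(K^2/T)$. The leading saddle point term of the summand is
$$\frac{4\sqrt2}{\pi}\,Tf^{1/2}m^{-3/2}d(m)d(m+f)V(2\pi m/T)\sin(Tf/m),$$
which has the shape (1.7). We leave the integral unevaluated, since the transition zones at $K$ and $K'$ have length $K^{1/2}$. No lower order terms are then needed. Both $D(K)$ and $R(K)$ are continuous in $K'$, so an exponent below $1$ in (2.1) would give a sub-Weyl bound for every $H_j(\frac12)$.

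Let $\mu=\limsup_{t\to\infty}\log|\zeta(\frac12+it)|/\log t$.

**THEOREM 2.** *If (1.2) holds, then*
$$S(K)\ll K^\varepsilon\Big(\min\big(K^{3/2}T^{1/6},\,T^{7/6}\big)+K^2T^{-1/2}\Big)\tag{2.4}$$
*and*
$$S(K)\ll K^\varepsilon T^{2\mu}\big(K^{1/2}T^{1/2}+K^2T^{-1/2}\big).\tag{2.5}$$

**Corollary.** *The bound (1.6) holds for $T^{7/9}\le K\ll T$. If $\mu=0$, it holds for $T^{1/2}\le K\ll T$.*

A proof of the Riemann hypothesis, which implies $\mu=0$, has been announced in [1]. None of our theorems depends on it.

The bound (2.4) saves a power of $K$ whenever $T^{1/3+\varepsilon}\le K\le T^A$. For $T^{7/9+\varepsilon}\le K\le T^{1-\varepsilon}$ it is sharper than the conjecture; at $K=T^{5/6}$, for instance, it gives $K^{7/5+\varepsilon}$. For $K\asymp T$ the exponent $3/2$ is best possible. Indeed $\cos\varphi\ge\frac12$ on a subinterval of $[4T,4T+10\sqrt T]$ of length $\gg\sqrt T$, and by (1.3) the sum over this subinterval is $\gg T^{3/2}\log^3T$.

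To prove Theorem 2 we pass from the cubic moment to a fourth moment of $\zeta(s)$. This is Motohashi's reciprocity read backwards, an idea present in the work of Conrey–Iwaniec [3], Young [20] and Qi [19]. The additional point here is that, for $K\ll T$, the factor $\cos\varphi$ essentially confines the fourth moment to an interval of length $T/K+K^2/T$.

Now write $\int_0^T|\zeta(\frac12+it)|^4dt=TP_4(\log T)+E_2(T)$ as usual. The best bound known to us is $E_2(T)\ll T^{2/3}\log^{10/3}T$, due to Durkan, Palojärvi and Trudgian [4]. It is explained in [10, §2] how bounds for $S(K)$ lead to bounds for $E_2(T)$. The converse also holds.

**THEOREM 3.** *Let $\vartheta\ge\frac12$. Then $E_2(T)\ll T^{\vartheta+\varepsilon}$ for every $\varepsilon>0$ if and only if, for every $\varepsilon>0$,*
$$S(K)\ll K^{3/2}T^{\vartheta-1/2+\varepsilon}\qquad(1\le K\le T^{1/2},\ K<K'\le2K).$$

So the conjecture (1.6) for $K\le T^{1/2}$ is equivalent to $E_2(T)\ll T^{1/2+\varepsilon}$. We do not prove this. We obtain no saving over the trivial bound for $K\le T^{1/3}$, and hence no new bound for $E_2(T)$. Our last result shows that (1.5) cannot serve as a route to (1.6).

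**THEOREM 4.** *If $T\ge1$ and $K_0\ge T^\delta$ is large, then $|U(K)|\gg K\log^2K$ for some $K\in[K_0,30K_0]$. In particular (1.5) is false.*

The proof exploits the sharp endpoints in (1.5), and says nothing against a smoothed version.

Section 3 contains three lemmas, and Section 4 the spectral formula that we use. Theorem 1 is proved in Sections 5 and 6, Theorem 2 in Section 7, and Theorems 3 and 4 in Section 8.

## 3. Technical preparation for the proof

We first split $\chi$. If $L\ge3$, put $\chi_1=\chi$ and let $\lambda$ take only the value $1$. If $L<3$, so that $K\asymp T$, put
$$\chi_1(\xi)=\chi(\xi)(1-\eta(2\xi)),\qquad \chi_\lambda(\xi)=\chi(\xi)\big(\eta(\xi/\lambda)-\eta(2\xi/\lambda)\big)\quad(\lambda=\tfrac12,\tfrac14,\dots).$$
In both cases $\chi=\sum_\lambda\chi_\lambda$, with $O(\log K)$ non-zero terms, all having $\lambda\gg K^{-1/2}$. On $\xi>0$ the function $\chi_\lambda$ is supported in an interval of length $O(\lambda)$, where
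$$\chi_\lambda^{(\ell)}(\xi)\ll_\ell\lambda^{-\ell},\qquad\min(1,\xi)\asymp\lambda,\qquad\sinh\xi\asymp\lambda e^L.\tag{3.1}$$
By (1.2), $e^L$ is bounded by a fixed power of $K$.

Let $Q$ denote the Legendre function of the second kind.

**Lemma 1.** *For $\xi>0$ and $\Re z\ge0$ we have*
$$Q_{z-1/2}(\cosh\xi)=\frac{e^{-z\xi}q(z,\xi)}{\sqrt{2\sinh\xi}},\qquad\partial_\xi^\ell q(z,\xi)\ll_\ell\min(1,\xi)^{-\ell}.$$
*For $r\ge1$,*
$$q(ir,\xi)=\sqrt{\pi/r}\;e^{-i\pi/4}\big(1+a(r,\xi)\big),\qquad\partial_\xi^\ell a(r,\xi)\ll_\ell r^{-1}\min(1,\xi)^{-\ell-1}.$$

*Proof.* In the classical formula
$$Q_{z-1/2}(\cosh\xi)=\int_0^\infty\frac{e^{-z(\xi+w)}\,dw}{\sqrt{2\cosh(\xi+w)-2\cosh\xi}}$$
put $v=1-e^{-w}$ and $Y=(e^{2\xi}-1)^{-1}$. The expression under the root equals $2e^wv(1+Yv)\sinh\xi$. Hence
$$q(z,\xi)=\frac{\sqrt\pi\,\Gamma(z+\frac12)}{\Gamma(z+1)}+\int_0^\infty e^{-(z+1/2)w}v^{-1/2}\big\{(1+Yv)^{-1/2}-1\big\}\,dw.$$
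For $\Re w>0$ we have $\Re v>0$ and $|v|\le|w|$, so that
$$(Y\partial_Y)^\ell\big\{(1+Yv)^{-1/2}-1\big\}\ll_\ell\min(1,Y|v|).$$
Also $\partial_\xi^\ell\log Y\ll\min(1,\xi)^{-\ell}$ for $\ell\ge1$. This proves the first assertion.

If $z=ir$, turn the path of integration to the ray $\arg w=-\pi/4$. The $\ell$-th derivative of the integral is then $\ll Yr^{-3/2}\min(1,\xi)^{-\ell}$. Since $Y\le1/(2\xi)$, Stirling's formula completes the proof. ∎

**Lemma 2.** *Let $L<3$, $K^{-1/2}\ll\lambda\le1$ and $K/2\le r\le3K$. Suppose that*
$$|E(\rho)|+\lambda^{-1}|E'(\rho)|\ll\lambda(1+\lambda|\rho-r|)^{-2}\qquad(K\le\rho\le K').$$
*Then*
$$\int_K^{K'}E(\rho)\cos\varphi(\rho)\,d\rho\ll\frac{K\lambda}{K\lambda+|r-4T|}.$$

*Proof.* The integral is trivially $O(1)$. Put $\Delta=|r-4T|$. Where $|\rho-r|\le\Delta/2$, the monotonic function $\varphi'(\rho)=\log(4T/\rho)$ has modulus $\gg\Delta/K$. The maximum and the total variation of $E$ are $O(\lambda)$, so this part contributes $O(K\lambda/\Delta)$. The remaining part is $\ll(\lambda\Delta)^{-1}\ll K\lambda/\Delta$. ∎

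We treat the discrete and continuous spectra together. Let $\psi$ be either a form $\psi_j$, with $r_\psi=\kappa_j$, or the Eisenstein series $\mathcal E_r$, with $r_\psi=r>0$. In the second case $t_\psi(n)=\sum_{ab=n}(a/b)^{ir}$ and $H_\psi(s)=\zeta(s+ir)\zeta(s-ir)$. Write
$$\sum_\psi{}^*F(\psi)=\sum_j\alpha_jF(\psi_j)+\frac2\pi\int_0^\infty\frac{F(\mathcal E_r)}{|\zeta(1+2ir)|^2}\,dr,$$
and set
$$Z_\psi(\rho)=2\sum_{f\ge1}\frac{t_\psi(f)}{\sqrt f}V\Big(\frac{2\pi f}\rho\Big),\qquad M_\psi=1+\max_{K/2\le\rho\le3K}\big(|Z_\psi(\rho)|+K|Z_\psi'(\rho)|\big).$$

**Lemma 3.** *If $K/2\le r_\psi\le3K$ and $H_\psi(\frac12)\ne0$, then*
$$Z_\psi(r_\psi)=H_\psi(\tfrac12)+O(1/K).\tag{3.2}$$
*For every interval $J\subset[K/2,3K]$ of length $K^{1/2}$,*
$$\sum_{r_\psi\in J}{}^*H_\psi^2(\tfrac12)M_\psi\ll K^{3/2+\varepsilon}.\tag{3.3}$$

*Proof.* Write $r=r_\psi$. Since $H_\psi(\frac12)\ne0$, the form is even, with gamma factor $\gamma(s)=\pi^{-s}\Gamma(\frac{s+ir}2)\Gamma(\frac{s-ir}2)$. The functional equation gives
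$$H_\psi(\tfrac12)=\frac1{\pi i}\int_{(1)}H_\psi(\tfrac12+s)\frac{\gamma(\frac12+s)}{\gamma(\frac12)}e^{s^2}\frac{ds}s,$$
apart from negligible polar terms in the Eisenstein case. On this line $H_\psi(\frac12+s)\ll1$, and the part $|s|>r^{1/2}$ is negligible. Elsewhere the quotient of gamma factors is $(r/2\pi)^s(1+O(|s|^3r^{-2}))$, because the terms of order $1/r$ in Stirling's formula cancel. This proves (3.2).

For (3.3) we use two results of Jutila [13], [12]:
$$\sum_{K\le\kappa_j\le K+K^{1/3}}\alpha_jH_j^4(\tfrac12)\ll K^{4/3+\varepsilon},$$
$$\sum_{K\le\kappa_j\le K+\Delta}\alpha_j\Big|\sum_{n\le N}a_nt_j(n)\Big|^2\ll(K\Delta+N)(KN)^\varepsilon\sum_{n\le N}|a_n|^2\qquad(1\le\Delta\le K).$$
The series $Z_\psi$ may be cut off at $f=K^{1+\varepsilon}$, and
$$M_\psi^2\ll1+\sum_{\ell=0}^2K^{2\ell-1}\int_{K/2}^{3K}|Z_\psi^{(\ell)}(\rho)|^2d\rho.$$
Hence $\sum_{\kappa_j\in J}\alpha_jM_{\psi_j}^2\ll K^{3/2+\varepsilon}$, and Cauchy's inequality bounds the discrete part of (3.3). For the continuous part it suffices to use $M_\psi\ll K^{1/2+\varepsilon}$, $1/\zeta(1+2ir)\ll\log K$ and $\int_0^{3K}|\zeta(\frac12+ir)|^4dr\ll K^{1+\varepsilon}$. ∎

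## 4. Motohashi's formula for the additive divisor sum

In [10] the spectral weight is prescribed and its transform is expanded. We prescribe the weight of the divisor sum instead. All errors then occur on the spectral side, where a relative accuracy of about $1/K$ is enough.

For real $W\in C_c^\infty(0,\infty)$ put
$$I(z;W)=\int_0^\infty W(x)Q_{z-1/2}(1+2x)\,dx,\qquad\Theta(r;W)=\Re\Big\{\Big(1+\frac i{\sinh\pi r}\Big)I(ir;W)\Big\}.$$
Motohashi [17, Theorem 3] proved that, for every integer $f\ge1$,
$$\begin{aligned}\sum_{m\ge1}d(m)d(m+f)W\Big(\frac mf\Big)={}&\int_0^\infty m_f(x)W(x)\,dx+f^{1/2}\sum_\psi{}^*t_\psi(f)H_\psi^2(\tfrac12)\Theta(r_\psi;W)\\&+\sum_{n\ge6}\beta_n(f)\,I(n-\tfrac12;W).\end{aligned}\tag{4.1}$$
Here $m_f(x)$ is a quadratic polynomial in $\log x$ and $\log(1+x)$, with coefficients $O(f^{1+\varepsilon})$. The numbers $\beta_n(f)$ come from holomorphic cusp forms of weight $2n$, and we need only that $\beta_n(f)\ll(nf)^C$ for some constant $C$. We have rewritten Motohashi's hypergeometric kernel by means of
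$$2Q_{z-1/2}(1+2x)=\frac{\Gamma^2(\frac12+z)}{\Gamma(1+2z)}\,x^{-1/2-z}F\big(\tfrac12+z,\tfrac12+z;1+2z;-1/x\big).$$

## 5. Proof of Theorem 1

Let $h(r)=\cos\varphi(r)$ for $K<r\le K'$ and $h(r)=0$ otherwise. Put
$$k(y)=\frac1{2\pi}\int_{-\infty}^\infty\chi(\xi)e^{iy\xi}\,d\xi.$$
In this section we prove that
$$D(K)=\int_{K/2}^{3K}(h*k)(r)\,d\nu(r)+O(K^{1+\varepsilon}).\tag{5.1}$$

For $K\le\rho\le2K$ and $\cosh\xi=1+2x$, define
$$W_\rho(x)=4\pi^{-3/2}\rho^{1/2}(x+x^2)^{-1/4}\chi(\xi)\cos(\rho\xi+\tfrac\pi4).$$
Then
$$D(K)=\int h(\rho)\sum_{f\ge1}\frac2fV\Big(\frac{2\pi f}\rho\Big)\sum_{m\ge1}d(m)d(m+f)W_\rho\Big(\frac mf\Big)\,d\rho,$$
and we apply (4.1) to the inner sum. Since $\sinh\xi=2\sqrt{x+x^2}$ and $dx=\frac12\sinh\xi\,d\xi$, Lemma 1 gives
$$I(z;W_\rho)=2\pi^{-3/2}\rho^{1/2}\int_0^\infty\chi(\xi)q(z,\xi)e^{-z\xi}\cos(\rho\xi+\tfrac\pi4)\,d\xi.\tag{5.2}$$
The $\ell$-th derivative of $\chi q$ is $O(K^{\ell/2})$, so integration by parts shows that
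$$I(z;W_\rho)\ll_\ell K^{(\ell+1)/2}\max_\pm|z\pm i\rho|^{-\ell}.$$
For large $\ell$ this is $O((K+|z|)^{-A})$ if $z=n-\frac12$, and also if $z=ir$ with $r>0$ outside $[K/2,3K]$. These parts of (4.1) therefore contribute negligibly to $D(K)$. (The pole of $1/\sinh\pi r$ at $r=0$ is cancelled by $|\zeta(1+2ir)|^{-2}$.) The same integration by parts in $\xi$ disposes of $\int m_fW_\rho\,dx$. Hence
$$D(K)=\sum_{K/2\le r_\psi\le3K}{}^*H_\psi^2(\tfrac12)\int h(\rho)Z_\psi(\rho)\Theta(r_\psi;W_\rho)\,d\rho+O(1).\tag{5.3}$$

Fix $\psi$ in this sum with $H_\psi(\frac12)\ne0$, and write $r=r_\psi$. Insert the second formula of Lemma 1 in (5.2). The term containing $e^{-i(\rho+r)\xi}$ is negligible, and so is $1/\sinh\pi r$. Up to a negligible error we obtain
$$\Theta(r;W_\rho)=\sqrt{\rho/r}\,\sum_\lambda\big(k_\lambda(r-\rho)+e_\lambda(\rho)\big),$$
where
$$k_\lambda(y)=\frac1\pi\int_0^\infty\chi_\lambda(\xi)\cos(y\xi)\,d\xi,\qquad e_\lambda(\rho)=\frac1\pi\,\Re\int_0^\infty\chi_\lambda(\xi)a(r,\xi)e^{i(\rho-r)\xi}\,d\xi.$$
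Note that $\sum_\lambda k_\lambda=k$. By (3.1), Lemma 1 and integration by parts,
$$|k_\lambda(r-\rho)|+K\lambda\,|e_\lambda(\rho)|\ll\lambda(1+\lambda|\rho-r|)^{-3}.\tag{5.4}$$
If $L<3$, then $\xi\ll\lambda$ on the support of $\chi_\lambda$. In that case the derivatives with respect to $\rho$ satisfy (5.4) with an extra factor $\lambda$.

Put $B(\rho)=\sqrt{\rho/r}\,Z_\psi(\rho)$. By (3.2) and the definition of $M_\psi$,
$$B(\rho)\ll M_\psi,\qquad B'(\rho)\ll\frac{M_\psi}K,\qquad B(\rho)-H_\psi(\tfrac12)\ll M_\psi\frac{1+|\rho-r|}K.$$
Thus, up to a negligible error,
$$Z_\psi(\rho)\Theta(r;W_\rho)=H_\psi(\tfrac12)k(r-\rho)+\sum_\lambda E_\lambda(\rho),\tag{5.5}$$
where
$$E_\lambda(\rho)=\big(B(\rho)-H_\psi(\tfrac12)\big)k_\lambda(r-\rho)+B(\rho)e_\lambda(\rho)\ll\frac{M_\psi}{K\lambda}\cdot\frac{\lambda}{(1+\lambda|\rho-r|)^2}.$$
If $L<3$, the same bound holds for $\lambda^{-1}E_\lambda'(\rho)$.

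The first term of (5.5), inserted in (5.3), gives the integral in (5.1). It remains to estimate the contribution of the $E_\lambda$.

If $L\ge3$, then $\lambda=1$ and trivially $\int hE_1\ll M_\psi/K$. If $L<3$, Lemma 2 gives
$$\int h(\rho)E_\lambda(\rho)\,d\rho\ll\frac{M_\psi}{K\lambda+|r-4T|}\ll\frac{M_\psi}{K^{1/2}+|r-4T|}.$$
In either case we cover $[K/2,3K]$ by intervals of length $K^{1/2}$ and apply (3.3) to each. The total is $O(K^{1+\varepsilon})$, which proves (5.1).

## 6. Completion of the proof of Theorem 1

By the definition of $\nu$ and by (5.1), Theorem 1 will follow from
$$\int_{K/2}^{3K}(h-h*k)\,d\nu=\int h(r)p(r)\,dr+O(K^{1+\varepsilon}).\tag{6.1}$$
Let $\chi^+=\chi$ if $L\ge3$, and $\chi^+(\xi)=\eta(\xi/4)$ if $L<3$. Define $k^+$ from $\chi^+$ as $k$ was defined from $\chi$. Then $k^+(y)\ll_A(1+|y|)^{-A}$ uniformly in $L$. For $K\le r\le2K$ we have $\big||\varphi'(r)|-L\big|\le\log2$, so that $\chi^+(\varphi'(r))=1$.

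For $r,\rho\in(K,K']$ we have
$$\varphi(\rho)=\varphi(r)+\varphi'(r)(\rho-r)+O\big((\rho-r)^2/K\big).$$
Insert this in $\int_K^{K'}\cos\varphi(\rho)\,k^+(r-\rho)\,d\rho$, and extend the integral with the linear phase to the whole line. The completed integral equals $\chi^+(\varphi'(r))\cos\varphi(r)=h(r)$. Therefore
$$h(r)-(h*k^+)(r)\ll K^{-1}+(1+|r-K|)^{-2}+(1+|r-K'|)^{-2}.$$
For $r\notin(K,K']$ the same bound follows from the decay of $k^+$. By (1.4) we get
$$\int_{K/2}^{3K}(h-h*k^+)\,d\nu\ll K^{1+\varepsilon}.\tag{6.2}$$
If $L\ge3$, then $k^+=k$, and $\int hp\ll K^{1+\varepsilon}$ by the first derivative test. This gives (6.1).

If $L<3$, put $k_0=k^+-k$, which is the inverse Fourier transform of $\eta(K^{1/2}\xi)$. Lemma 2, with $\lambda=K^{-1/2}$, applies to both $k_0(r-\rho)$ and $K^{1/2}k_0'(r-\rho)$. On $[K/2,3K]$ it gives
$$(h*k_0)(r)\ll1,\qquad(h*k_0)'(r)\ll\big(K^{1/2}+|r-4T|\big)^{-1}.$$
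So $h*k_0$ has total variation $O(\log K)$ there, and (1.4) yields
$$\int_{K/2}^{3K}(h*k_0)\,d\nu=\int h(\rho)\int_{K/2}^{3K}k_0(r-\rho)p(r)\,dr\,d\rho+O(K^{1+\varepsilon}).$$
The function $k_0$ is even, has integral $1$, and decays rapidly on the scale $K^{1/2}$. Since $p''(r)\ll K^{\varepsilon-1}$, the inner integral is $p(\rho)+O(K^\varepsilon)$. Together with (6.2) this proves (6.1). ∎

## 7. Proof of Theorem 2

We have $K^{1/2}T^{1/2}+K^2T^{-1/2}\ge2K^{5/4}$ always, and $K^2T^{-1/2}\asymp K^{3/2}$ when $L<3$. Hence (2.1) and (2.3) give
$$S(K)=D(K)+O\big(K^\varepsilon(K^{1/2}T^{1/2}+K^2T^{-1/2})\big).\tag{7.1}$$
Write $D(K)=\sum_\lambda D_\lambda$ according to the splitting of $\chi$.

In (2.2) put $n=m+f$. Then
$$f=\frac{2\sqrt{mn}}{\sinh\xi},\qquad\log\frac nm=u(\xi):=2\log\coth\frac\xi2,\qquad u'(\xi)=-\frac2{\sinh\xi}.$$
After we insert the definition of $V$, the summand becomes $d(m)d(n)(mn)^{-(1+s)/2}$ times a smooth function of $\log(n/m)$ with compact support in $(0,\infty)$. Fourier inversion in this variable gives
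$$D_\lambda=\frac{8\pi^{-3/2}}{2\pi i}\int_{(2)}\frac{e^{s^2}}{(2\pi)^ss}\int_{-\infty}^\infty g_s(t)\,\zeta^2\Big(\frac{1+s}2+it\Big)\zeta^2\Big(\frac{1+s}2-it\Big)\,dt\,ds,\tag{7.2}$$
where
$$g_s(t)=\frac1{2\pi}\int_K^{K'}\rho^{1/2+s}\cos\varphi(\rho)\int_0^\infty\chi_\lambda(\xi)\Big(\frac{\sinh\xi}2\Big)^{s-1/2}\cos\Big(\rho\xi+\frac\pi4\Big)e^{itu(\xi)}\,d\xi\,d\rho.$$

Put $X=K\lambda e^L$. The phases $tu(\xi)\pm\rho\xi$ have derivatives $\pm\rho-2t/\sinh\xi$. Unless $|t|\asymp X$, these have modulus $\gg K(1+|t|/X)$, by (3.1). Each integration by parts in $\xi$ then gains a factor
$$\ll\frac{1+|s|}{K\lambda(1+|t|/X)},$$
and $K\lambda\gg K^{1/2}$. So only $|t|\asymp X$ contributes non-negligibly to (7.2).

For these $t$ we move the line of integration to $\Re s=\varepsilon$. The poles at $s=1\pm2it$ contribute negligibly, because of the factor $e^{s^2}$ and $X\gg K^{1/2}$. The same factor allows us to assume $|\Im s|\le\log K$. As $g_s(-t)=\overline{g_{\bar s}(t)}$, it suffices to consider $t>0$.

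The phase $tu(\xi)-\rho\xi$ now contributes negligibly. The phase $tu(\xi)+\rho\xi$ has a single stationary point $\xi_*$, given by $\sinh\xi_*=2t/\rho$. Its second derivative is $\asymp K/\lambda$ on the support of $\chi_\lambda$, and its $\ell$-th derivative is $O(K\lambda^{1-\ell})$. We rescale this support and the range of $\rho$ to unit length, and apply the stationary phase method with parameters [16], the large parameter being $K\lambda$. Up to a negligible error, the inner integral in $g_s(t)$ equals
$$(\lambda e^L)^{-1/2}(\lambda/K)^{1/2}\,b(\rho)\,e^{i\theta(\rho)},\qquad\theta(\rho)=\rho\xi_*+tu(\xi_*),$$
with $b(\rho)\ll K^\varepsilon$ and $b'(\rho)\ll K^{\varepsilon-1}$. By partial integration,
$$g_s(t)\ll K^\varepsilon e^{-L/2}\max_{\pm}\,\max_{K\le K''\le K'}\Big|\int_K^{K''}e^{i(\theta\pm\varphi)(\rho)}\,d\rho\Big|+K^{-A}.\tag{7.3}$$
Here
$$(\theta\pm\varphi)'=\xi_*\pm\log\frac{4T}\rho,\qquad(\theta\pm\varphi)''=-\frac{\tanh\xi_*\pm1}\rho.\tag{7.4}$$
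In particular both first derivatives are monotonic.

The product of zeta-values in (7.2) is at most a sum of two fourth powers on the line $\sigma=\frac12+\frac\varepsilon2$. Cauchy's theorem, applied to $\zeta^4(\sigma+it+w)e^{w^2}/w$, gives
$$|\zeta(\sigma+it)|^4\ll1+\int_{-\infty}^\infty|\zeta(\tfrac12+it+iv)|^4e^{-v^2}dv.$$
We may therefore use mean value bounds on the critical line. There are three cases.

*(a) $L<3$.* Here $\xi_*\ll1$, so both second derivatives in (7.4) have modulus $\asymp1/K$. Thus $g_s(t)\ll K^{1/2+\varepsilon}$. Since $X\ll K$, the fourth moment bound gives $D_\lambda\ll K^{3/2+\varepsilon}\ll K^{2+\varepsilon}T^{-1/2}$.

*(b) $L\ge3$ and $K>4T$.* Here $e^L=K/4T$ and $X=K^2/4T$. We have $|(\theta+\varphi)''|\asymp1/K$ and $(\theta-\varphi)'\ge3$. Thus $g_s(t)\ll K^\varepsilon T^{1/2}$, and
$$D(K)\ll K^\varepsilon T^{1/2}X\ll K^{2+\varepsilon}T^{-1/2}.$$

*(c) $L\ge3$ and $K<4T$.* Here $e^L=4T/K$ and $t\asymp T$. We have $(\theta+\varphi)'\ge2$, while
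$$(\theta-\varphi)'=\log\frac{t+\sqrt{t^2+\rho^2/4}}{2T}=\log\frac tT+O\Big(\frac{K^2}{T^2}\Big),\qquad(\theta-\varphi)''\asymp\frac K{T^2}.$$
Put
$$G=T/K+K^2/T,\qquad N=\min(K,TK^{-1/2}).$$
The integrals in (7.3) are always $O(N)$, by the trivial bound and the derivative tests. They are $O(T/|t-T|)$ once $|t-T|$ exceeds a sufficiently large multiple of $G$. Since $NG\gg T$, it follows that
$$g_s(t)\ll K^\varepsilon\Big(\frac KT\Big)^{1/2}\frac N{1+|t-T|/G}.$$
Splitting the range of $t$ into intervals of length $G$, we find that
$$D(K)\ll K^\varepsilon\min\big(K^{3/2}T^{-1/2},\,T^{1/2}\big)\max_{t\asymp T}\int_t^{t+G}\big(1+|\zeta(\tfrac12+iv)|^4\big)\,dv.\tag{7.5}$$

Iwaniec [11] proved that $\int_t^{t+t^{2/3}}|\zeta(\frac12+iv)|^4dv\ll t^{2/3+\varepsilon}$. So the integral in (7.5) is $\ll T^\varepsilon(G+T^{2/3})$. It is also $\ll GT^{2\mu+\varepsilon}$, because $G\ge T^{1/3}$ and $\int_t^{t+t^{1/3}}|\zeta(\frac12+iv)|^2dv\ll t^{1/3+\varepsilon}$ by [2]. Moreover,
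$$G\min\big(K^{3/2}T^{-1/2},\,T^{1/2}\big)\asymp K^{1/2}T^{1/2}+K^2T^{-1/2}.$$

Together with (7.1), the three cases prove (2.5). They also prove (2.4) with an additional term $K^{1/2+\varepsilon}T^{1/2}$, which the other terms absorb when $K\ge T^{1/3}$. For $K<T^{1/3}$, (2.4) follows from the trivial bound. ∎

For the Corollary, note that $K^2T^{-1/2}\ll K^{3/2}$ if $K\ll T$. Also $T^{7/6}\le K^{3/2}$ if $K\ge T^{7/9}$, and $K^{1/2}T^{1/2}\le K^{3/2}$ if $K\ge T^{1/2}$.

## 8. Proofs of Theorems 3 and 4

The bound for $S(K)$ in Theorem 3 implies the bound for $E_2(T)$ by partial summation in [10, (2.7)–(2.8)] and the companion lower bound, with $\Delta=T^{1/2+\varepsilon}$.

For the converse we may assume $K\ge T^\varepsilon$, since otherwise the trivial bound suffices. We use Motohashi's formula ([18, §5.2], [10, (2.6)]): for $G\asymp t^{1/2}$,
$$\begin{aligned}&\frac1{\sqrt\pi G}\int_0^t\int_{-\infty}^\infty|\zeta(\tfrac12+ix+iv)|^4e^{-(v/G)^2}dv\,dx\\&\quad=tP_4(\log t)+\pi\sqrt{\frac t2}\sum_j\frac{\alpha_jH_j^3(\frac12)}{\kappa_j^{3/2}}\cos\Big(\kappa_j\log\frac{4et}{\kappa_j}\Big)e^{-(G\kappa_j/2t)^2}+O(t^{1/2+\varepsilon}).\end{aligned}$$
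If $E_2(t)\ll t^{\vartheta+\varepsilon}$, the left side is $tP_4(\log t)+O(t^{\vartheta+\varepsilon})$. Taking $t=Te^y$ and $G=tT^{-1/2}$, we obtain
$$\Sigma(y):=\sum_j\alpha_jH_j^3(\tfrac12)\kappa_j^{-3/2}e^{-\kappa_j^2/4T}\cos\big(\varphi(\kappa_j)+\kappa_jy\big)\ll T^{\vartheta-1/2+\varepsilon}\qquad(|y|\le1).$$
For all real $y$ we have $\Sigma(y)\ll T$ by (1.3).

Let $w$ be a smooth even function which equals $1$ on $\pm[K,K']$, vanishes at distance more than $K^\varepsilon$ from this set, and satisfies $w^{(\ell)}\ll K^{-\ell\varepsilon}$. Write
$$w(r)|r|^{3/2}e^{r^2/4T}=\int_{-\infty}^\infty\omega(y)e^{iry}\,dy.$$
Then $\omega$ is real and even. As $K\le T^{1/2}$, integration by parts gives $\omega(y)\ll K^{3/2}\min(K,1/|y|)$, and $\omega(y)\ll K^{-A}y^{-2}$ for $|y|\ge1$. Hence
$$\sum_j\alpha_jH_j^3(\tfrac12)w(\kappa_j)\cos\varphi(\kappa_j)=\int_{-\infty}^\infty\omega(y)\Sigma(y)\,dy\ll K^{3/2}T^{\vartheta-1/2+\varepsilon}.$$
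By (1.4) the left side is $S(K)+O(K^{1+\varepsilon})$. This proves Theorem 3. ∎

We turn to Theorem 4. On $[K_0,30K_0]$ the function $\varphi'$ runs over an interval of length $\log30>\pi+\frac15$. So there is a subinterval $J=[K_1,e^{1/5}K_1]$ on which $\varphi'$ lies within $\frac1{10}$ of a fixed odd multiple of $\pi/2$. Choose $\Delta=c/\log K_0$, with $c=c(\delta)>0$ so small that $\Delta|\varphi'|\le\frac15$ on $J$. By (1.3) and the pigeonhole principle, there is a $K$ with $[K-1,K+2]\subset J$ such that
$$\sum_{K+1<\kappa_j\le K+1+\Delta}\alpha_jH_j^3(\tfrac12)\gg\Delta K\log^3K.$$
Now
$$U(K+\Delta)-U(K)=\Big(\sum_{K+1<\kappa_j\le K+1+\Delta}-\sum_{K-1\le\kappa_j<K-1+\Delta}\Big)\alpha_jH_j^3(\tfrac12)e^{i\varphi(\kappa_j)}.$$
The difference $\varphi(K+1)-\varphi(K-1)$ lies within $\frac15$ of an odd multiple of $\pi$. Since $H_j(\frac12)\ge0$, every non-zero term above, taken with its sign, has argument within $\frac25$ of $\varphi(K+1)$ modulo $2\pi$. Therefore $|U(K+\Delta)-U(K)|\gg K\log^2K$, and one of $K$, $K+\Delta$ has the required property. ∎
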